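\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\hd}{\hat d}
\newcommand{\dorb}{\delta_{\mathrm{orb}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Symmetry Reduction, Linearizable Subsystems\\ and Flat Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Don\'a, Tehseen and Vassiliou showed how to recognise, from the infinitesimal symmetries alone, that the quotient of an invariant control system is static feedback linearizable. We extend their theorem to quotients that fail the test. To every admissible Lie algebra of symmetries we attach an integer $\beta$, computed by differentiation and linear algebra. It vanishes exactly when the quotient is static feedback linearizable, it does not increase when the algebra is enlarged, and the quotient always has a flat subsystem of codimension at most $\beta$. This bound is optimal, and it is exact for one input. We then show that flatness, unlike static feedback linearizability, does not pass to quotients. For all $m\ge2$ and $N\ge1$ we give a flat polynomial system with $m$ inputs, invariant under $GL(m,\R)$, whose quotient by a subgroup is flat if its Lie algebra is triangularizable over $\R$ and otherwise has defect at least $N$, even when time may be reparametrized. As an application we determine all pairs of integers that occur as the defects of a control system and of its quotient.
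\end{abstract}

\section{Introduction}

Consider a smooth control system
\begin{equation}\label{sys}
\dot x=f(t,x,u),\qquad x\in\R^n,\quad u\in\R^m,\quad m\ge1,
\end{equation}
represented by a distribution $\CV$ and invariant under a Lie group $G$ with Lie algebra $\G$ of infinitesimal generators. By the theory of Anderson and Fels \cite{AF}, its trajectories are recovered from those of the quotient $\CV/G$ by solving an equation of Lie type. For trajectory planning one therefore wants as much of $\CV/G$ as possible to be linearizable. What is left over is measured by the \emph{defect} $\delta$ of Fliess, L\'evine, Martin and Rouchon \cite{FLMR}, the least codimension of a flat subsystem. Flat systems are those of defect zero.

De Don\'a, Tehseen and Vassiliou \cite[Theorems 4.3 and 4.6]{DTV} proved that $\CV/G$ is equivalent to a Brunovsky normal form when $\CV\oplus\G$ is a relative Goursat bundle, and gave conditions for the equivalence to be a static feedback transformation. Their test does not require the quotient to be constructed. They offered it as a first step towards describing the maximal linearizable subsystems of a control system, and also raised the problem of detecting flat quotients. Linearizable quotients have since been used to build dynamic feedback linearizations \cite{CKV,KV2}. The strongest results on their existence that we know of are those of Klotz and Vassiliou \cite{KV}, who gave a test of Sluis--Gardner--Shadwick type for $\CV/G$ and proved that static feedback linearizability is preserved by symmetry reduction. Without symmetry, the largest subsystem linearizable by \emph{static} feedback was found by Marino \cite{Marino}.

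These results leave two questions. How large a linearizable subsystem can be guaranteed when the quotient fails the test? And does the preservation theorem extend from static feedback linearizability to flatness? This paper answers both.

\subsection{Summary of the main contributions}

First, Theorem \ref{main} removes the Goursat hypothesis from the test for static feedback linearizable quotients. For every admissible $\G$ we compute, without integration, an integer $\beta(\G)$ such that
$$
\delta(\CV/G)\le\beta(\G)\le\beta(\G')\qquad\text{for every subalgebra }\G'\subseteq\G .
$$
The quotient is static feedback linearizable if and only if $\beta(\G)=0$. Thus the case $\beta=0$ gives an a priori test like those of \cite{DTV,KV}, together with the static feedback preservation theorem of \cite{KV}. The bound on the defect is attained for every number of inputs, every dimension of $G$ and every value of $\beta$. For one input it is always an equality.

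Secondly, Theorem \ref{dichotomy} decides, for a family of flat systems and \emph{every} subalgebra of $\mathfrak{gl}(m,\R)$, whether the quotient is flat. The non-flat quotients can be given arbitrarily large defect. Consequently flatness fails to descend for every $m\ge2$, and for every non-zero Lie algebra. Already for two inputs and the circle group, the defect of the quotient of a flat system can be arbitrarily large and within one of the bound $\beta$. Remark \ref{conflict} records a conflict between this theorem and a claim in the literature.

Thirdly, Theorem \ref{pairs} shows that for $m\ge2$ the evident inequality $\delta(\CV)\le\delta(\CV/G)+\dim G$ is the only relation between the two defects. For $m=1$ there is exactly one more, namely $\delta(\CV/G)\le\delta(\CV)$.

We do not obtain a general test for flatness of quotients. When $m\ge2$, a flat quotient may have $\beta>0$.

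\subsection{Outline}

Section 2 fixes the setting. Section 3 studies the contact geometry of a linearizable subsystem and derives a lower bound for its codimension. Section 4 proves the existence theorem and then treats flat systems with non-flat quotients. Section 5 applies these results to find the possible defects.

\section{Control Systems with Symmetry}

Let $M$ be the domain of (\ref{sys}), let $\boldsymbol\omega=\{dx-f\,dt\}$, and let $\CV=\ker\boldsymbol\omega$. We assume nothing about the rank of $\partial f/\partial u$, so a Brunovsky normal form may have chains of length zero. Static feedback transformations may depend on $t$. The infinite prolongation $M^\infty$ has coordinates $t,x,u,\dot u,\dots$ and total derivative
$$
D=\partial_t+f\,\partial_x+\sum_{i\ge0}u^{(i+1)}\partial_{u^{(i)}} .
$$
Functions and open sets on $M^\infty$ are always pulled back from a finite prolongation.

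Our statements are local and concern generic points. The reader may take this to mean that open sets are shrunk whenever a rank has to be made constant. Formally, a \emph{generic point} is a maximal filter of non-empty open sets; every non-empty open set belongs to one. If $g$ is smooth on a member of the filter, then either $\{g\ne0\}$ or the interior of $\{g=0\}$ is a member. So the germs of smooth functions along the filter form a field $K$. Locally defined functions, such as first integrals of a Frobenius system, give elements of $K$ by patching over a maximal disjoint family of neighbourhoods. Finitely many equations and inequations in $K$ always hold on a non-empty open set. Linear algebra of forms and vector fields is over $K$, and functions are called \emph{coordinates} if their differentials are a basis of the 1-forms.

\begin{defn}[cf.\ \cite{DTV}]
An $r$-dimensional Lie algebra $\G$ of infinitesimal symmetries of $\CV$ is \emph{admissible} if its elements have the form $\xi(t,x)\partial_x+\eta(t,x,u)\partial_u$ and their projections to $(t,x)$-space span a distribution of rank $r$.
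\end{defn}

Locally the invariants of such an algebra are generated by $t$, by $n-r$ functions $\bar x(t,x)$ and by $m$ functions $\bar u(t,x,u)$. The quotient $\CV/G$ is a control system with states $\bar x$ and controls $\bar u$ \cite[Theorem 4.5]{DTV}. Together with $r$ of the components of $x$, the functions $t,\bar x,\bar u,D\bar u,\dots$ are coordinates on $M^\infty$. We prolong each $X\in\G$ to $M^\infty$, so that $Xt=0$ and $[X,D]=0$.

\begin{defn}[cf.\ \cite{FLMR,FLMR2}]
Functions $w=(w^1,\dots,w^m)$ define a \emph{linearizable subsystem of codimension} $\sigma$ if there are functions $\zeta=(\zeta^1,\dots,\zeta^\sigma)$ such that $t,\zeta,w,Dw,D^2w,\dots$ are coordinates. An \emph{orbitally linearizable subsystem} is defined in the same way, with $t$ replaced by any function $\tau$ such that $\gamma=D\tau\ne0$, and with $D$ replaced by $\Delta=\gamma^{-1}D$. The least codimensions that occur, at any generic point, are the \emph{defect} $\delta(\CV)$ and the \emph{orbital defect} $\dorb(\CV)$.
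\end{defn}

No bound is placed on the number of derivatives of $u$ in $w$ or $\tau$. Clearly $\dorb\le\delta$, and $\delta=0$ means that the system is flat on some open set, with flat output $w$. If $\dorb>0$, then no prolongation of the system is anywhere equivalent to a Brunovsky normal form, by any diffeomorphism. A subsystem of $\CV/G$ of codimension $\sigma-r$ pulls back to a subsystem of $\CV$ of codimension $\sigma$ in which $\tau$ and $w$ are invariant. In particular
\begin{equation}\label{trivial}
\delta(\CV)\le\delta(\CV/G)+r .
\end{equation}

\section{Contact Geometry of Linearizable Subsystems}

The classical way to show that a system is not flat is to differentiate a supposed parametrization with respect to the highest derivative of an arbitrary function. This idea goes back to Hilbert \cite{Hilbert} and underlies the ruled manifold criterion of Sluis \cite{Sluis} and Rouchon \cite{Rouchon}. We adapt it to subsystems of positive codimension. The differentiations then no longer commute, and the codimension limits the number of independent commutators.

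\subsection{Orders and weights}

Fix an orbitally linearizable subsystem of codimension $\sigma$ and put $w^a_i=\Delta^iw^a$. Then
$$
\Delta=\partial_\tau+\sum_{a,i}w^a_{i+1}\partial_{w^a_i}+h\,\partial_\zeta ,
$$
where, for some $b\ge0$, $h$ involves the $w_i$ only for $i\le b$. Let $\CZ=\{\partial_\zeta\}$, a distribution of rank $\sigma$. Fix an index $a$ and define vector fields $Y_i$, $i\in\mathbb Z$, by
$$
Y_i=\partial_{w^a_i}\quad(i\ge b),\qquad Y_{i-1}=[Y_i,\Delta]\quad(i\in\mathbb Z).
$$
The two prescriptions agree where both apply. For a scalar or vector valued function $g$ write $g_i=Y_ig$ and $g_{ij}=Y_iY_jg$. Then
\begin{equation}\label{rec}
(\Delta g)_i=\Delta g_i+g_{i-1},\qquad (\Delta g)_{ij}=\Delta g_{ij}+g_{i-1,j}+g_{i,j-1}.
\end{equation}

\begin{lem}\label{fields}
All brackets $[Y_i,Y_j]$ lie in $\CZ$. For each $g$ we have $g_j=0$ for large $j$ and $g_{ij}=0$ for large $i+j$. If $X\in\G$ annihilates $\tau$ and $w$, then $X\in\CZ$ and $[X,Y_i]=0$ for all $i$.
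\end{lem}

\begin{proof}
By downward induction $Y_j=\partial_{w^a_j}+\alpha_j\partial_\zeta$, the first term being absent for $j<0$. Here $\alpha_j=0$ for $j\ge b$ and $\alpha_{j-1}=Y_jh-\Delta\alpha_j$. This gives the first claim, and shows that $\alpha_j$ involves the $w_l$ only for $l\le 2b-j$.

Let $g$ involve the $w_l$ only for $l\le c$, where $c\ge b$. Then $g_j=0$ for $j>c$. For $j\le c$ the function $g_j$ involves the $w_l$ only for $l\le\max(c,2b-j)\le 2c-j$. Hence $g_{ij}=0$ when $i+j>2c$.

Finally, $X$ annihilates $\gamma=D\tau$, so it commutes with $\Delta$ and annihilates every $w_l$. Thus $X\in\CZ$. Its coefficients involve finitely many coordinates, so $[X,Y_i]=0$ for large $i$. The Jacobi identity extends this to all $i$.
\end{proof}

We may therefore define, with $\max\emptyset=-\infty$,
$$
\ord g=\max\{i: g_i\ne0\},\qquad \ord_2g=\max\{i+j: g_{ij}\ne0\},
$$
and the \emph{weight}
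$$
\wt g=\max\{i+j:[Y_i,Y_j]g\ne0\}\le\ord_2g .
$$
We call $i+j$ the \emph{degree} of the bracket $[Y_i,Y_j]$.

\begin{lem}\label{weights}
\leavevmode
\begin{enumerate}
\item[1)] $\ord\Delta g=\ord g+1$ and $\ord_2\Delta g=\ord_2g+1$.
\item[2)] At most $\sigma$ distinct integers occur as weights.
\item[3)] $\ord_2g\le2\ord g+\sigma$.
\item[4)] Let $\Delta z=L$ with $\ord_2L\le2s$. If only finitely many $L_{i,2s-i}$ are non-zero and $\sum_i(-1)^iL_{i,2s-i}\ne0$, then $\wt z=2s-1$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The first equality and the inequality $\ord_2\Delta g\le\ord_2g+1$ are immediate from (\ref{rec}). If $s=\ord_2g$ is finite, take the largest $j$ with $g_{s-j,j}\ne0$. It exists because $g_j=0$ for large $j$. Then $(\Delta g)_{s-j,j+1}=g_{s-j,j}\ne0$.

2) Let $g^1,\dots,g^N$ have finite weights $s_1<\dots<s_N$. Choose a bracket $C_l$ of degree $s_l$ with $C_lg^l\ne0$. Since $C_lg^{l'}=0$ for $l'<l$, the $C_l$ are independent. They lie in $\CZ$, so $N\le\sigma$.

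3) Let $p=\ord g$ and $s=\ord_2g$. We may assume that both are finite and that $s>2p$. If $g_{ij}\ne0$ and $i+j=s$, then $j\le p$, so $i>p$ and $g_{ji}=0$. Hence $\wt g=s$. By 1), the same reasoning applies to $\Delta^lg$ as long as $s+l>2(p+l)$, and gives $\wt\Delta^lg=s+l$. This produces $s-2p$ distinct weights, and 2) applies.

4) By 1), $\ord_2z\le2s-1$. Put $\phi_i=z_{i,2s-1-i}$. Then $L_{i,2s-i}=\phi_{i-1}+\phi_i$ by (\ref{rec}), and $\phi_i=0$ for $i\ll0$. If $\wt z<2s-1$, then $\phi_i=\phi_{2s-1-i}$, so $\phi_i=0$ for $i\gg0$ as well. The alternating sum would then telescope to zero.
\end{proof}

\subsection{A lower bound for the codimension}

Let $V$ be a Euclidean space of dimension $q\ge1$, and let $S,T$ be disjoint finite sets of non-negative integers. Suppose that a control system carries functions $y$, $z^j$, $Z^j$, with values in $V$, $\R$, $\Lambda^2V$ respectively, such that
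\begin{equation}\label{quad}
Dz^j=|y^{(j)}|^2\quad(j\in S),\qquad DZ^j=y^{(j)}\wedge y^{(j+1)}\quad(j\in T).
\end{equation}
Here $y^{(l)}=D^ly$, and we assume that $t$ and the components of all the $y^{(l)}$ are functionally independent. Suppose also that each $X$ in an admissible algebra $\G$ of dimension $r$ acts on $y$ and on the $Z^j$ through a constant matrix $A_X\in\mathfrak{gl}(V)$, and annihilates the $z^j$. We say that a system \emph{has no first integrals} if $Dg=0$ implies $dg=0$. Flat systems have this property.

\begin{prop}\label{key}
Let $\CV/G$ have an orbitally linearizable subsystem of codimension $\sigma-r$, and suppose that $j\ge2\sigma+q+4$ for all $j\in S\cup T$.
\begin{enumerate}
\item[1)] For a suitable index $a$, the brackets $[Y_i,Y_j]$ span at least $|S|$ dimensions modulo $\G$. In particular $\sigma-r\ge|S|$.
\item[2)] If $\CV$ has no first integrals and the $A_X$ have no common real eigenvector, then $\sigma-r\ge|S|+|T|-1$.
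\end{enumerate}
\end{prop}

\begin{proof}
Pull the subsystem back to $\CV$, where it has codimension $\sigma$.

\emph{Step 1: the order of $t$.} Let $\theta_l=dy^{(l)}-y^{(l+1)}dt$, so that $d\theta_l=dt\wedge\theta_{l+1}$ and $\mathcal L_\Delta\theta_l=\gamma^{-1}\theta_{l+1}$. Define the order of a form $\theta$ as the largest $i$ with $\theta(Y_i)\ne0$. Since
$$
(\mathcal L_\Delta\theta)(Y_i)=\Delta(\theta(Y_i))+\theta(Y_{i-1}),
$$
the form $\theta_l$ has order $\rho+l$, where $\rho$ is the order of $\theta_0$. The forms that annihilate $\Delta$ and the $Y_i$ for all $i$ and all $a$ are determined by their values on $\CZ$, so they span a finite-dimensional space. The components of the $\theta_l$ annihilate $\Delta$ and span an infinite-dimensional space. We can therefore choose $a$ so that $\rho$ is finite.

Let $R=\ord t$. We claim that
\begin{equation}\label{ordt}
R\le\rho+\sigma+1 .
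\end{equation}
For $0\le l\le R-\rho-2$ put $C_l=[Y_R,Y_{\rho+l+1}]$. If $0\le l'\le l$, then $\theta_{l'}$ annihilates both fields in this bracket and $\theta_{l'+1}(Y_R)=0$. Hence
$$
\theta_{l'}(C_l)=-d\theta_{l'}(Y_R,Y_{\rho+l+1})=-(Y_Rt)\,\theta_{l'+1}(Y_{\rho+l+1}).
$$
This vanishes for $l'<l$ and not for $l'=l$. So the $C_l$ are independent elements of $\CZ$, which proves (\ref{ordt}).

\emph{Step 2: the higher derivatives of $y$.} Put $p=\rho+\sigma+3$ and $v^{[i]}=y^{(\sigma+3+i)}$ for $i\ge0$. Since $p>R$, we have $\ord v^{[i]}=p+i$. Since $\gamma^{-1}=\Delta t$, Lemma \ref{weights} and (\ref{ordt}) give
$$
\ord\gamma^{\pm1}\le p-1,\qquad \ord_2\gamma^{\pm1}\le2p-2+\sigma .
$$
Now $v^{[i+1]}=\gamma\Delta v^{[i]}$, and by the Leibniz rule
$$
\ord_2(\gamma g)\le\max(\ord_2\gamma,\ \ord\gamma+\ord g,\ \ord_2g).
$$
Starting from Lemma \ref{weights}(3), induction on $i$ yields
\begin{equation}\label{slack}
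\ord_2v^{[i]}\le2p+\sigma+i .
\end{equation}
The two leading coefficients $e^{[i]}=Y_{p+i}v^{[i]}\ne0$ and $c^{[i]}=Y_{p+i-1}v^{[i]}$ satisfy
$$
e^{[i+1]}=\gamma e^{[i]},\qquad c^{[i+1]}=\gamma\big(c^{[i]}+\Delta e^{[i]}\big).
$$
Writing $e=e^{[0]}$ and $c=c^{[0]}$, we obtain
\begin{equation}\label{Lambda}
\Lambda_i:=e^{[i]}\wedge\big(2c^{[i]}+\Delta e^{[i]}\big)=\gamma^{2i}\big(2\,e\wedge c+(2i+1)\,e\wedge\Delta e\big).
\end{equation}

\emph{Step 3: the weights of $z^j$ and $Z^j$.} Let $j\in S\cup T$ and put $i=j-\sigma-3$, so that $i\ge\sigma+q+1$. Write $v=y^{(j)}=v^{[i]}$ and $s=p+i$. By (\ref{slack}), $\ord_2v\le2s-2$ and $\ord_2\Delta v\le2s-1$.

If $j\in S$, then $L=\Delta z^j=\gamma^{-1}|v|^2$. For $k+l\ge2s$, the bounds above show that $L_{kl}=2\gamma^{-1}\langle v_k,v_l\rangle$. The only such term that is non-zero is $L_{ss}=2\gamma^{-1}|e^{[i]}|^2$. By Lemma \ref{weights}(4), $\wt z^j=2s-1$.

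If $j\in T$, then $L=\Delta Z^j=v\wedge\Delta v$. For $k+l\ge2s$ we have
$$
L_{kl}=v_k\wedge(\Delta v)_l+v_l\wedge(\Delta v)_k .
$$
Since $v_s=(\Delta v)_{s+1}=e^{[i]}$, this vanishes for $k+l>2s$. For $k+l=2s$ the only terms that can be non-zero are
$$
L_{ss}=2e^{[i]}\wedge\big(c^{[i]}+\Delta e^{[i]}\big),\qquad L_{s-1,s+1}=L_{s+1,s-1}=c^{[i]}\wedge e^{[i]} .
$$
Their alternating sum is $\pm2\Lambda_i$. So $\wt Z^j=2s-1$ whenever $\Lambda_i\ne0$.

\emph{Step 4: independence modulo $\G$.} Let $J$ consist of $S$ and those $j\in T$ with $\Lambda_i\ne0$. The corresponding functions $z^j$, $Z^j$ have distinct weights. For $j\in J$ choose a bracket $C_j$ whose degree is that weight and which does not annihilate that function. Suppose that $\sum\lambda_jC_j=\sum\phi_\nu X_\nu$ with $X_\nu\in\G$ and coefficients in $K$. Put $A=\sum\phi_\nu A_{X_\nu}$.

Every $C_j$ has degree greater than $2p+\sigma+q-1$. By (\ref{slack}) it annihilates $v^{[0]},\dots,v^{[q-1]}$, and hence so does $A$. These vectors are a basis of $K\otimes V$, so $A=0$. Thus $\sum\lambda_jC_j$ annihilates all the $z^j$ and $Z^j$. As in Lemma \ref{weights}(2), all $\lambda_j$ vanish. Since $\G\subset\CZ$, we conclude that $\sigma-r\ge|J|$. This proves 1).

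\emph{Step 5: the symmetry.} Assume the hypotheses of 2), and suppose that $e\wedge\Delta e=0$. Then the ratios of the components of $e$ are annihilated by $D$, so their differentials vanish. Hence $e\wedge Xe=0$ for all $X\in\G$. By Lemma \ref{fields},
$$
Xe=Y_pXv^{[0]}=A_Xe .
$$
The value of $e$ at a point is then a common real eigenvector, a contradiction. So $e\wedge\Delta e\ne0$. By (\ref{Lambda}), $\Lambda_i$ vanishes for at most one $i$, and $|J|\ge|S|+|T|-1$.
\end{proof}

\begin{rem}\label{timepreserving}
If $\tau=t$, then $\gamma=1$ and $R=-\infty$, and Step 2 may start from $v^{[0]}=y$ and $p=\rho$. Steps 3 and 4 then need only $j\ge\sigma+2$ and $2j>\sigma+q$.
\end{rem}

\section{Linearizable Subsystems of Quotients. Flat Quotients.}

Let $\Omega$ be the space of 1-forms that annihilate $D$, and write $\hd g=dg-(Dg)\,dt$. Lie differentiation along $D$, also written $D$, commutes with $\hd$ and makes $\Omega$ a left module of rank $m$ over the Euclidean ring $K[D]$. For a subspace $I\subset\Omega$, let $\rk I$ be the rank of the submodule it generates. This is the largest number of elements of $I$ whose derivatives of all orders are linearly independent. Independence over $K[D]$ has the usual exchange property, and a finite-dimensional $D$-stable space has rank zero.

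We begin with the semi-basic forms, as in \cite{DTV}, and set
\begin{equation}\label{flag}
F_0(\G)=\operatorname{ann}(\CV\oplus\G),\qquad F_{j+1}(\G)=\{\theta\in F_j(\G): D\theta\in F_j(\G)\}.
\end{equation}
Let $I_j(\G)$ be the span of all the forms $\hd g$ that lie in $F_j(\G)$. Then $DF_{j+1}\subseteq F_j$ and $DI_{j+1}\subseteq I_j$. For $\G=0$ the $F_j$ are the spaces of Aranda-Bricaire, Moog and Pomet \cite{AMP}, and the $I_j$ are dual to involutive closures of the kind used by Marino \cite{Marino}.

\begin{defn}
For an admissible algebra $\G$ of dimension $r$, put
$$
\beta(\G)=n-r-\sum_{j\ge0}\rk I_j(\G).
$$
\end{defn}

The flag (\ref{flag}) reaches a $D$-stable space after at most $n$ steps, so the sum is finite. By the Frobenius theorem, $I_j\oplus\{dt\}$ is the last term of the derived flag of $F_j\oplus\{dt\}$. Its rank $\rk I_j$ is found by row reduction over $K[D]$. Hence $\beta(\G)$ is obtained from $f$ and $\G$ without integration and without constructing the quotient. We assume that the ranks involved are the same at all generic points, as they are for analytic data on a connected domain.

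\begin{thm}[Existence of linearizable subsystems in quotients]\label{main}
Let $\G$ be any admissible Lie algebra of symmetries of $\CV$.
\begin{enumerate}
\item[1)] At every generic point, $\CV/G$ has a linearizable subsystem of codimension at most $\beta(\G)$. In particular $0\le\delta(\CV/G)\le\beta(\G)$.
\item[2)] $\CV/G$ is static feedback linearizable if and only if $\beta(\G)=0$. In that case $\rk I_j(\G)$ is the number of chains of length greater than $j$ in its Brunovsky normal form.
\item[3)] $\beta(\G)\le\beta(\G')$ for every subalgebra $\G'\subseteq\G$.
\item[4)] If $m=1$, then $\delta(\CV/G)=\beta(\G)$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $F_0(\G)$ is spanned by the $\hd\bar x$. So $F_j(\G)$ and $I_j(\G)$ are the pullbacks of the spaces attached to $\CV/G$ and the zero algebra. In proving 1), 2) and 4) we may therefore take $\G=0$. For $k>0$ let $F_{-k}=I_{-k}$ be the span of $\hd x,\hd u,\dots,\hd u^{(k-1)}$. It has dimension $n+km$ and rank $m$, and the recursion (\ref{flag}) now holds for all $j\in\mathbb Z$.

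1) For $1\le i\le m$ let $\kappa_i$ be the number of $j\ge0$ with $\rk I_j\ge i$. Then $\sum\kappa_i=n-\beta$ and $\rk I_{\kappa_i-1}\ge i$. By the exchange property we can choose $w^1,\dots,w^m$ in turn so that $\hd w^i\in I_{\kappa_i-1}$ and the $\hd w^i$ are independent over $K[D]$. For $k\ge0$, the space $F_{-k}$ contains the independent forms
\begin{equation}\label{count}
\hd D^lw^i,\qquad 0\le l<\kappa_i+k,\quad 1\le i\le m .
\end{equation}
There are $\dim F_{-k}-\beta$ of them. Since the $F_{-k}$ exhaust $\Omega$, the span of all the $\hd D^lw^i$ has codimension at most $\beta$ in $\Omega$. We complete it to a basis with forms $\hd\zeta$, taking the $\zeta$ among the coordinates of $M^\infty$.

2) Suppose that $\beta=0$. The forms (\ref{count}) are then bases of $F_0$ and $F_{-1}$ for $k=0$ and $k=1$. So $t$ and the $D^lw^i$ with $l<\kappa_i$ are coordinates on $(t,x)$-space, and the $D^{\kappa_i}w^i$ complete them to coordinates on $M$. This is a static feedback transformation to the Brunovsky normal form with chains of lengths $\kappa_i$. Conversely, in such a normal form $F_j=I_j$ is spanned by the $\hd D^lw^i$ with $l<\kappa_i-j$. Its rank is the number of $i$ with $\kappa_i>j$, and these ranks sum to $n$.

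3) The space $\G^\perp\subseteq\Omega$ of forms annihilating $\G$ is $D$-stable, so $F_j(\G)=F_j(0)\cap\G^\perp$. Lie differentiation along $X\in\G$ preserves $F_0(0)$ and commutes with $D$ and $\hd$. It therefore preserves $I_j(0)$. Hence the sum of $\G$ and the involutive distribution $\ker(I_j(0)\oplus\{dt\})$ is involutive, and
$$
I_j(\G)=I_j(0)\cap\G^\perp .
$$
The same holds for $\G'$. Write $I_j=I_j(\G')$ and $J_j=I_j(\G)=I_j\cap\G^\perp$, and put $c_j=\dim I_j/J_j$. Then $c_0=r-r'$, where $r'=\dim\G'$.

Since $I_{j+1}\cap J_j=J_{j+1}$, a complement $C$ of $I_{j+1}+J_j$ in $I_j$ has dimension $c_j-c_{j+1}$. Modulo the submodule generated by $J_j+C$, the spaces $I_j$ and $I_{j+1}$ have the same image. This image is finite-dimensional, and it is $D$-stable because $DI_{j+1}\subseteq I_j$. So it has rank zero, and
$$
\rk I_j\le\rk J_j+c_j-c_{j+1}.
$$
Summing over $j\ge0$ gives $\sum\rk I_j\le\sum\rk J_j+r-r'$, which is the assertion.

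4) Let $w$ define a linearizable subsystem of codimension $\sigma$. The intersection of all the $F_j$ has rank zero, so $\hd w\in F_j\setminus F_{j+1}$ for some $j\in\mathbb Z$. By (\ref{flag}), $\hd D^lw\in F_{j-l}\setminus F_{j-l+1}$ for all $l\ge0$. For large $k$ the span of these forms therefore meets $F_{-k}$ in dimension exactly $j+k+1$, whence $\sigma=n-j-1$. But $\rk I_i=1$ for $0\le i\le j$, so $\beta\le n-j-1=\sigma$. Together with 1), this gives $\delta=\beta$.
\end{proof}

By part 3), one computation on the parent system bounds the defects of all its quotients. For flat systems the bound can be expressed through the size of a linearizing prolongation.

\begin{cor}\label{prolong}
Suppose that $\CV$ is flat and prolongs to a Brunovsky normal form with $n+\mu$ states, all of which are functions of $t,x,u,\dots,u^{(\ell-1)}$. Then $\delta(\CV/G)\le m\ell-\mu$ for every admissible $G$. In particular, if a two-input system becomes static feedback linearizable when one input is differentiated $\ell$ times, then all its quotients have defect at most $\ell$.
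\end{cor}

\begin{proof}
Let the states be $D^lw^i$, $l<\kappa_i$. Their forms $\hd D^lw^i$ lie in $F_{-\ell}(0)$, so $\hd w^i\in I_{\kappa_i-1-\ell}(0)$ by (\ref{flag}) whenever $\kappa_i>0$. Hence $\sum_{j\ge0}\rk I_j(0)\ge\sum_i(\kappa_i-\ell)=n+\mu-m\ell$. Now apply parts 1) and 3) of Theorem \ref{main}.
\end{proof}

\subsection{Flat control systems with non-flat quotients}

One would like to replace the bound in Corollary \ref{prolong} by zero. For one input this is correct, since flatness then coincides with static feedback linearizability \cite{CLM}. To see what happens for more inputs, let $T\subseteq\{0,\dots,k\}$ and consider
\begin{equation}\label{area}
y^{(k+1)}=u,\qquad \dot Z^j=y^{(j)}\wedge y^{(j+1)}\quad(j\in T),\qquad y\in\R^m,\quad Z^j\in\Lambda^2\R^m .
\end{equation}
This is a polynomial control-affine system with states $y,\dots,y^{(k)}$ and $Z^j$. It is invariant under $GL(m,\R)$. If $k\ge m-1$, the action is admissible on the dense open set where $y,\dots,y^{(m-1)}$ are independent.

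\begin{lem}\label{flat}
System (\ref{area}) is flat. If $k\ge m-1$ and $\mathfrak h\subseteq\mathfrak{gl}(m,\R)$ is a subalgebra that is triangularizable over $\R$, then the quotient by $\mathfrak h$ is flat.
\end{lem}

\begin{proof}
For $T=\emptyset$ the system is in Brunovsky normal form and Theorem \ref{main} applies, so let $T\ne\emptyset$. In this proof subscripts denote components. Let $\Sigma_b$ be the subsystem formed by the $y_a$ and $Z^j_{aa'}$ with $a,a'\le b$. Then $\Sigma_1$ has the flat output $w^1=y_1$. We extend a flat output $w^1,\dots,w^{b-1}$ of $\Sigma_{b-1}$ to one of $\Sigma_b$.

Integration by parts gives constant coefficient bilinear differential expressions $P^j$, of order at most $2j$ in the first argument and at most $j$ in the second, such that
$$
\xi^j_a=\tfrac12(-1)^{j+1}Z^j_{ab}+P^j(y_a,y_b)\qquad\text{satisfies}\qquad D\xi^j_a=y_a^{(2j+1)}\,y_b .
$$
Collect these equations, for $a<b$ and $j\in T$, as $D\xi=B\,y_b$ in $\R^\nu$, where $\nu=(b-1)|T|$. The components of $B$ are distinct jet coordinates, hence linearly independent over $\R$. So their Wronskian $W=\det(B,DB,\dots,D^{\nu-1}B)$ is a non-zero polynomial. Put
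$$
w^b=\det(B,DB,\dots,D^{\nu-2}B,\xi)=\chi\,\xi ,
$$
where $\chi$ is a row vector. Differentiating the relations $\chi D^iB=0$, $i\le\nu-2$, shows that $(D^l\chi)(D^iB)$ is $0$ for $i+l\le\nu-2$ and is $\pm W$ for $i+l=\nu-1$. Hence the rows $\chi,\dots,D^{\nu-1}\chi$ are independent, and
\begin{equation}\label{invert}
D^lw^b=(D^l\chi)\,\xi\quad(l<\nu),\qquad D^\nu w^b=(D^\nu\chi)\,\xi\pm Wy_b .
\end{equation}
So $w^b,Dw^b,\dots$ can replace $\xi,y_b,Dy_b,\dots$ as coordinates over $\Sigma_{b-1}$. By induction, (\ref{area}) is flat.

Now choose the basis of $\R^m$ so that each $X\in\mathfrak h$ acts by $Xy_a=\sum_{a'\le a}A_{aa'}y_{a'}$. Then $XB=A'B$ for a constant matrix $A'$, and $X\xi-(A'+A_{bb})\xi$ is a function on $\Sigma_{b-1}$. It follows that
$$
Xw^b=(\operatorname{tr}A'+A_{bb})\,w^b+(\text{a function of the jets of }w^1,\dots,w^{b-1}).
$$
Choose $\kappa_1\gg\kappa_2\gg\dots\gg\kappa_m\gg0$. The Brunovsky normal form with states $D^lw^b$, $l<\kappa_b$, is then $\mathfrak h$-invariant. The original states are functions of the new ones, so $\mathfrak h$ is admissible for it. By parts 2) and 3) of Theorem \ref{main}, its quotient is static feedback linearizable. This quotient has the same infinite prolongation as the quotient of (\ref{area}), which is therefore flat.
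\end{proof}

For $m\ge2$ and $N\ge1$, let $\CV_{m,N}$ be system (\ref{area}) with
$$
k=3(N+m^2),\qquad T=\{k-N,\dots,k\}.
$$

\begin{thm}[Existence and non-existence of flat quotients]\label{dichotomy}
The system $\CV_{m,N}$ is flat. Let $H\subseteq GL(m,\R)$ be any connected Lie subgroup, with Lie algebra $\mathfrak h$.
\begin{enumerate}
\item[1)] If $\mathfrak h$ is triangularizable over $\R$, then $\CV_{m,N}/H$ is flat.
\item[2)] Otherwise $\delta(\CV_{m,N}/H)\ge\dorb(\CV_{m,N}/H)\ge N$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{flat} only 2) remains. Factor invariant lines out of $\R^m$ one after another. Since $\mathfrak h$ is not triangularizable, we reach a quotient module $V\ne0$ with no invariant line. The images of $y$ and $Z^j$ in $V$ and $\Lambda^2V$ satisfy (\ref{quad}) with $S=\emptyset$.

Suppose that the quotient system has an orbitally linearizable subsystem of codimension $\sigma-r\le N-1$, where $r=\dim\mathfrak h\le m^2$. Then
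$$
2\sigma+\dim V+4\le2N+2m^2+m+2\le2N+3m^2=k-N .
$$
Being flat, $\CV_{m,N}$ has no first integrals. Proposition \ref{key}(2) gives $\sigma-r\ge|T|-1=N$, a contradiction.
\end{proof}

\begin{cor}
Let $\mathfrak g\ne0$ be a finite-dimensional real Lie algebra and let $N\ge1$. Then $\mathfrak g$ acts admissibly on a flat control system so that the quotient has orbital defect at least $N$. If $\mathfrak g$ is the Lie algebra of a compact group, this can be arranged for all non-zero subalgebras of $\mathfrak g$ at once.
\end{cor}

\begin{proof}
We need a faithful representation that is not triangularizable. Ado's theorem provides a faithful one, and it suffices if $\mathfrak g$ is not solvable. If $\mathfrak g$ is solvable, it has a non-zero homomorphism to $\mathfrak{so}(2)$, which we add as a direct summand. In the compact case take a faithful representation by skew-symmetric matrices. Every non-zero such matrix has a non-real eigenvalue.
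\end{proof}

\begin{exmp}\label{small}
Take $y\in\R^2$ and
$$
y^{(5)}=u,\qquad \dot Z^3=y^{(3)}\wedge y^{(4)},\qquad \dot Z^4=y^{(4)}\wedge u .
$$
This system has 12 states and is flat by Lemma \ref{flat}. Its quotient by the rotations of the plane is nowhere flat, by Proposition \ref{key}(2) and Remark \ref{timepreserving} with $\sigma=r=1$.

Consequently no flat output $w$ of this system is preserved by the rotations. Indeed, if $Xw$ were a function of $t$ and $w$, the Brunovsky normal forms built on $w$ with long chains of equal length would be invariant, and the quotient would be flat as in Lemma \ref{flat}. The existence of symmetry-preserving flat outputs was raised by Martin, Murray and Rouchon \cite{MMR}; see also \cite{Respondek,WKK}.
\end{exmp}

\begin{rem}
The upper bounds above are close to the truth even for flat systems. In $\CV_{2,N}$ the forms $\hd y$ lie in $I_k(0)$, so $\beta(0)\le|T|$. Therefore
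$$
N\le\delta\big(\CV_{2,N}/SO(2)\big)\le\beta(\mathfrak{so}(2))\le\beta(0)\le N+1 .
$$
We have not determined which of the two values the defect takes. Moreover, with $\nu=N+1$, (\ref{invert}) shows that the functions $D^lw^2$, $l\le\nu+k$, are related to $Z^j,y_2,\dots,y_2^{(k)}$ by an invertible linear map whose coefficients involve $y_1$ to order at most $3k+2\nu-1$. So $\CV_{2,N}$ becomes static feedback linearizable when $u_1$ is differentiated $\ell=2k+2\nu-1=8N+25$ times. The linear growth in $\ell$ in Corollary \ref{prolong} is thus of the right order.
\end{rem}

\begin{rem}\label{conflict}
The quotients in Theorem \ref{dichotomy} and Example \ref{small} are subsystems of flat systems and inherit explicit parametrizations of their trajectories. Our results are therefore incompatible with the claim of the preprint \cite{OS} that every subsystem of a flat system of differential dimension two is flat. They are also incompatible with identifying flatness with linearizability by possibly non-endogenous dynamic feedback; compare \cite{Chetverikov}. No result of these two papers is used here.
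\end{rem}

\section{Application: The Possible Defects of a System and its Quotient}

The upper and lower bounds together determine exactly how the defect can change under symmetry reduction.

\begin{thm}[Range of the defects]\label{pairs}
Let $m,r\ge1$ and $a,b\ge0$ be integers. There is a control system $\CV$ with $m$ inputs and an $r$-dimensional admissible algebra $\G$ such that
$$
\delta(\CV)=a,\qquad \delta(\CV/G)=b
$$
if and only if
$$
b\le a\le b+r\quad\text{when }m=1,\qquad\qquad a\le b+r\quad\text{when }m\ge2 .
$$
The system can be taken polynomial and $\G$ abelian. When $b\le a$ one can also arrange that $\beta(\G)=b$, so the bound in Theorem \ref{main}(1) is attained for all $m$, $r$ and $\beta$.
\end{thm}

\begin{proof}
Necessity follows from (\ref{trivial}) and from parts 3) and 4) of Theorem \ref{main}.

For sufficiency let $q=\min(m,2)$ and $V=\R^q$. Let $\CV(S,T)$ consist of a chain $y^{(k+1)}=u$ in $V$, the equations (\ref{quad}), and $m-q$ uncoupled integrators. All indices in $S$ and $T$ will be at least $2(a+b+r)+6$, the integer $k$ will exceed them all, and $T=\emptyset$ if $m=1$.

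Suppose that $|S|\le\max(a,b)$. By Lemma \ref{flat}, $\CV(\emptyset,T)$ is flat, and its flat output defines a linearizable subsystem of $\CV(S,T)$ of codimension $|S|$. Proposition \ref{key}(1) with $\G=0$ excludes any smaller codimension. Thus
\begin{equation}\label{exact}
\delta(\CV(S,T))=|S| .
\end{equation}
The same proposition shows that, for this subsystem, the brackets span $\CZ$. If $Dg=0$, then by Lemma \ref{weights}(1) $g$ is annihilated by the fields $Y_i$ attached to each component of $w$, and hence by $\CZ$. So $dg=0$, and $\CV(S,T)$ has no first integrals. Note also that $\beta(0)\le|S|$ for $\CV(S,\emptyset)$, since the forms $\hd y$ lie in $I_k(0)$ and each integrator adds one to $\rk I_0(0)$.

\emph{The case $b\le a\le b+r$.} Take $|S|=a$. If $m\ge2$, take $|T|=r-a+b$, and let $\G$ be spanned by the translations of all the $Z^j$ and of $a-b$ of the $z^j$. If $m=1$, replace the translations of the $Z^j$ by the symmetries $y\mapsto y+\varepsilon t^i$, $0\le i<r-a+b$. In both cases the quotient is a system $\CV(S',\emptyset)$ with $|S'|=b$. For $m=1$ its indices are lowered by at most $r$, which leaves them large enough for (\ref{exact}). Hence the defects are $a$ and $b$, and $b\le\beta(\G)\le b$.

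\emph{The case $a<b$, $m\ge2$.} Take $|S|=a$ and sets $T_0\subset T_1\subset\dots\subset T_{b-a+1}$, disjoint from $S$, with $|T_l|=l$. The rotations of $V$ act admissibly where $y\ne0$, and they fix the $z^j$ and $Z^j$. Let $\delta_l$ be the defect of $\CV(S,T_l)/SO(2)$. By Theorem \ref{main}, $\delta_0\le a$. We have $\delta_{l+1}\le\delta_l+1$, because the new state can be added to $\zeta$. Finally $\delta_{b-a+1}\ge b$. Indeed, a subsystem of smaller codimension would have $\sigma\le b$, and Proposition \ref{key}(2) would bound its codimension below by $a+(b-a+1)-1=b$.

It follows that $\delta_l=b$ for some $l$. Enlarge $T_l$ to a set $T$ by adding $r-1$ further indices. Let $\G$ be spanned by the rotation and the translations of the $r-1$ new states. Then $\CV(S,T)$ has defect $a$ by (\ref{exact}), and its quotient is $\CV(S,T_l)/SO(2)$, which has defect $b$.
\end{proof}

\begin{thebibliography}{99}

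\bibitem{AF} I.~M. Anderson and M.~E. Fels, Exterior differential systems with symmetry, \emph{Acta Appl. Math.} 87 (2005), 3--31.

\bibitem{AMP} E. Aranda-Bricaire, C.~H. Moog and J.-B. Pomet, A linear algebraic framework for dynamic feedback linearization, \emph{IEEE Trans. Automat. Control} 40 (1995), 127--132.

\bibitem{CLM} B. Charlet, J. L\'evine and R. Marino, On dynamic feedback linearization, \emph{Systems Control Lett.} 13 (1989), 143--151.

\bibitem{Chetverikov} V.~N. Chetverikov, Flatness of dynamically linearizable systems, \emph{Differ. Equ.} 40 (2004), 1747--1756.

\bibitem{CKV} J.~N. Clelland, T.~J. Klotz and P.~J. Vassiliou, Dynamic feedback linearization of control systems with symmetry, \emph{SIGMA} 20 (2024), 058.

\bibitem{DTV} J. De Don\'a, N. Tehseen and P.~J. Vassiliou, Symmetry reduction, contact geometry and nonlinear trajectory planning, arXiv:1510.05761 (2015).

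\bibitem{FLMR} M. Fliess, J. L\'evine, Ph. Martin and P. Rouchon, Flatness and defect of non-linear systems: introductory theory and examples, \emph{Internat. J. Control} 61 (1995), 1327--1361.

\bibitem{FLMR2} M. Fliess, J. L\'evine, Ph. Martin and P. Rouchon, A Lie--B\"acklund approach to equivalence and flatness of nonlinear systems, \emph{IEEE Trans. Automat. Control} 44 (1999), 922--937.

\bibitem{Hilbert} D. Hilbert, \"Uber den Begriff der Klasse von Differentialgleichungen, \emph{Math. Ann.} 73 (1912), 95--108.

\bibitem{KV} T.~J. Klotz and P.~J. Vassiliou, Quotients of invariant control systems, arXiv:2508.01038 (2025).

\bibitem{KV2} T.~J. Klotz and P.~J. Vassiliou, Flatness of the generic under-actuated 6-degrees-of-freedom unmanned surface vessel, arXiv:2609.05785 (2026).

\bibitem{Marino} R. Marino, On the largest feedback linearizable subsystem, \emph{Systems Control Lett.} 6 (1986), 345--351.

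\bibitem{MMR} Ph. Martin, R.~M. Murray and P. Rouchon, \emph{Flat systems, equivalence and trajectory generation}, technical report, 2003.

\bibitem{OS} F. Ollivier and B. Sadik, A subsystem of a flat system of differential dimension 2 is flat, arXiv:1702.00264 (2017).

\bibitem{Respondek} W. Respondek, Symmetries and minimal flat outputs of nonlinear control systems, in \emph{New Trends in Nonlinear Dynamics and Control and their Applications}, Lecture Notes in Control and Inform. Sci. 295, Springer, 2003.

\bibitem{Rouchon} P. Rouchon, Necessary condition and genericity of dynamic feedback linearization, \emph{J. Math. Systems Estim. Control} 4 (1994), no.~2, 1--14.

\bibitem{Sluis} W.~M. Sluis, A necessary condition for dynamic feedback linearization, \emph{Systems Control Lett.} 21 (1993), 277--283.

\bibitem{WKK} J. Welde, M.~D. Kvalheim and V. Kumar, The role of symmetry in constructing geometric flat outputs for free-flying robotic systems, arXiv:2209.11869 (2022).

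\end{thebibliography}

\end{document}
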